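\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm,algorithmic}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assume}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\Prox}{\mathsf{Prox}}
\newcommand{\Run}{\mathsf{Run}}
\newcommand{\Diff}{\mathsf{Diff}}
\newcommand{\Gap}{\mathsf{Gap}}
\newcommand{\Res}{\mathsf{Res}}

\title{\bf Parameter-Agnostic Nonconvex-Concave Minimax Optimization\\ at the Optimal Tuned Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Parameter-agnostic algorithms run without knowing the constants of the problem they solve. Yang, Li and He designed one for nonconvex-strongly-concave minimax optimization and left the nonconvex-concave setting open. In that setting, the parameter-agnostic methods known so far either require exact gradients or are polynomially slower than tuned methods. We show that ignorance of the parameters costs only a constant factor. Given a starting point, an accuracy $\epsilon$ and a stochastic gradient oracle with bounded variance, our algorithm finds an $\epsilon$-stationary point of the primal function with
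\[
O\big(l^2D\Delta\,\epsilon^{-3}+l^3D^2\Delta\sigma^2\epsilon^{-6}\big)
\]
oracle calls, plus lower-order terms. It is not told the smoothness $l$, the dual diameter $D$, the initial gap $\Delta$ or the noise level $\sigma$. Both terms match the lower bounds for tuned zero-respecting methods in every parameter, with no logarithmic factor. If the dual problem has growth of an unknown order $q\ge2$, the same algorithm needs only $O(\epsilon^{-(3-2/q)}+\sigma^2\epsilon^{-(6-4/q)})$ calls. For game stationarity, it improves the best parameter-agnostic stochastic bound from $\widetilde O(\epsilon^{-7})$ to $O(\epsilon^{-5})$. The method combines an accelerated nested solver with a greedy rule that always runs the hyperparameters with the best measured progress.
\end{abstract}

\section{Introduction}

Adversarial training, distributionally robust learning and the minimization of a worst-case loss lead to problems of the form
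\begin{equation}\label{eq:problem}
\min_{x\in\X}\max_{y\in\Y}\ f(x,y)=\E[F(x,y;\xi)],
\end{equation}
where $f$ is smooth, concave in $y$ and possibly nonconvex in $x$. Gradient methods for \eqref{eq:problem} are hard to tune, because the two players must move on different time scales whose ratio depends on the problem. \citet{neada} showed that AdaGrad or Adam stepsizes do not remove this dependence. They also showed that nesting the dual updates does remove it when $f$ is strongly concave in $y$. Their algorithm, NeAda, is \emph{parameter-agnostic}: it takes no problem constant as input. They asked for such an algorithm in the nonconvex-concave (NC-C) setting.

The complexity of \emph{tuned} NC-C methods is now understood. Making the gradient of the Moreau envelope of the primal function at most $\epsilon$ takes order $\epsilon^{-3}$ exact gradients, or order $\epsilon^{-6}$ stochastic gradients \citep{thek,ljj,sapd,wgy,pzl}. The methods that reach these rates use the smoothness, the noise level and the dual diameter to set a proximal weight, an inner-loop length and a batch size. Parameter-agnostic methods have caught up only with exact gradients, and for the different criterion of game stationarity (Table~\ref{tab}).

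Noise makes the problem hard for three reasons. A failed backtracking test may be caused either by curvature or by noise. The primal function cannot be observed, and its standard stationarity measure is itself defined through the unknown smoothness. Finally, a grid search multiplies the cost by the size of the grid. This leaves two questions: (1) \emph{Can a parameter-agnostic method attain the optimal stochastic NC-C complexity?} (2) \emph{Can the same method exploit exact gradients or dual curvature without being told that they are present?}

We answer both affirmatively.
\begin{itemize}
\item We measure the dual geometry by one number $\kappa_\epsilon$, which covers concavity on a bounded set, strong concavity, and growth of any order in between. We give one algorithm whose complexity is
\[
O\Big(\frac{l\Delta}{\epsilon^2}\Big(\sqrt{\kappa_\epsilon}+\frac{\kappa_\epsilon\sigma^2}{\epsilon^2}\Big)\Big)
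\]
plus explicit lower-order terms (Theorem~\ref{thm:main}). It knows none of $l,\Delta,\sigma,\kappa_\epsilon$, and it uses neither function values nor bounded gradients. To our knowledge, it is the first parameter-agnostic method with the optimal stochastic NC-C complexity, even up to logarithmic factors.
\item We show how to search a grid of hyperparameters at constant overhead. All grid points work on one shared iterate, and the budget goes to whichever has decreased the primal function the most. We measure this decrease from noisy gradients alone.
\item We give a short analysis of an accelerated nested solver that needs only five primal steps per dual step (Lemma~\ref{lem:solver}). This removes the usual logarithmic factor from the deterministic and stochastic terms at once.
\end{itemize}

\begin{table}[t]
\centering\small
\caption{Dependence on $\epsilon$ in the NC-C setting. Bounds for game stationarity follow each paper's own definition. ``Agnostic'' allows $\epsilon$ as an input and, for game stationarity, the diameter of $\Y$.}\label{tab}
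\begin{tabular}{lllll}
\toprule
Work & Agnostic & Criterion & Exact gradients & Noisy gradients\\
\midrule
\citet{thek,ljj} & no & Moreau & $\widetilde O(\epsilon^{-3})$ & \\
\citet{sapd} & no & Moreau & & $O(\epsilon^{-6})$\\
\citet{wgy}, lower bound & & Moreau & $\Omega(\epsilon^{-3})$ & $\Omega(\epsilon^{-6})$\\
\textbf{Corollary~\ref{cor:ncc}} & \textbf{yes} & Moreau & $O(\epsilon^{-3})$ & $O(\epsilon^{-6})$\\
\midrule
\citet{spde} & no & game & & $O(\epsilon^{-5})$\\
\citet{pfagp} & yes & game & $O(\epsilon^{-4})$ & \\
\citet{kmz} & yes & game & $O(\epsilon^{-5/2})$ & \\
\citet{sgdab} & yes & game & & $\widetilde O(\epsilon^{-7})$\\
\textbf{Corollary~\ref{cor:game}} & \textbf{yes} & game & $O(\epsilon^{-5/2})$ & $O(\epsilon^{-5})$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Related work}

\paragraph{Adaptive algorithms.}
For nonconvex minimization, grid search followed by validation matches tuned SGD up to logarithmic factors \citep{ak,kj,zhao}. Bandit rules for dividing a budget among hyperparameters go back to \citet{jt} and \citet{hyperband}; there, each setting trains its own model. Our rule of revisiting only the currently best option is close in spirit to the lazy greedy method of \citet{minoux}. We also use two classical tools, the median trick \citep{ny} and stratified quadrature \citep{haber}.

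\paragraph{Nonconvex minimax optimization.}
Our outer loop is the inexact proximal point method of \citet{rafique}, \citet{thek} and \citet{sapd}. Our dual updates are those of accelerated stochastic approximation \citep{lan}. With exact gradients, \citet{kg} and \citet{recapp} removed logarithmic factors from nested accelerated schemes by other arguments, and \citet{pzl} determined the optimal deterministic NC-C complexity. The stochastic strongly concave case has been settled for tuned methods \citep{zhou,zwy,fresh}.

\paragraph{Adaptive algorithms in minimax optimization.}
NeAda \citep{neada}, TiAda \citep{tiada} and the noise-adaptive method of \citet{ghl} all assume strong concavity. The closest works to ours are those of \citet{kmz}, who treat NC-C problems with exact gradients, and \citet{sgdab}, whose backtracking method allows noise but is slower than tuned methods by a factor of about $\epsilon^{-2}$.

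\section{Tuned and self-tuning nested methods}\label{sec:alg}

The sets $\X$ and $\Y$ are closed, convex and finite-dimensional, and $\Pi$ denotes Euclidean projection. We write $w=(x,y)$, and $(x_0,y_0)$ is the starting point. Let
\[
\Phi(x)=\max_{y\in\Y}f(x,y),\qquad \gap(x,y)=\Phi(x)-f(x,y).
\]
For a weight $p>0$ and a center $z\in\X$, define
\begin{gather*}
f_z(x,y)=f(x,y)+p\|x-z\|^2,\qquad d_z(y)=\min_{x\in\X}f_z(x,y),\\
E_z(x,y)=\Phi(x)+p\|x-z\|^2-d_z(y),\qquad W_p(x,y)=E_x(x,y).
\end{gather*}
Thus $E_z$ is the duality gap of the proximal subproblem centered at $z$. We use these quantities only when $p$ is at least the smoothness constant.

\paragraph{A nested solver with three hyperparameters.}
A \emph{configuration} $\theta=(p,n,b)$ consists of a proximal weight, a number of iterations and a batch size. Algorithm~\ref{alg:prox} approximately solves $\min_x\max_y f_z$ with $6nb$ oracle calls. Each occurrence of $\hat\nabla$ is an average of $b$ fresh stochastic gradients.

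\begin{algorithm}[ht]
\caption{$\Prox_\theta(z;x^0,y^0)$}\label{alg:prox}
\begin{algorithmic}[1]
\STATE $v^0=y^0$
\FOR{$t=1,\dots,n$}
\STATE $u^t=(1-\tau_t)y^{t-1}+\tau_tv^{t-1}$, where $\tau_t=2/(t+1)$
\STATE starting from $x=x^{t-1}$, repeat $x\leftarrow\Pi_\X\big(z-\frac1{2p}\hat\nabla_xf(x,u^t)\big)$ five times, and call the result $x^t$
\STATE $v^t=\Pi_\Y\big(v^{t-1}+\frac t{12p}\hat\nabla_yf(x^t,u^t)\big)$ and $y^t=(1-\tau_t)y^{t-1}+\tau_tv^t$
\ENDFOR
\RETURN $\big(\frac2{n(n+1)}\sum_{t=1}^n t\,x^t,\ y^n\big)$
\end{algorithmic}
\end{algorithm}

Fix a constant $a\in(0,1]$, for example $a=1/10$. It affects only constant factors and lower-order terms. For a budget parameter $T$, put
\[
H=\lfloor T^{a/40}\rfloor,\qquad R=\lceil\sqrt H\rceil,\qquad J=\lfloor T/H^3\rfloor .
\]
Let $\Theta$ be the set of configurations whose entries are powers of two with $T^{-1/a}\le p\le2T^{1/a}$, $n,b\ge1$ and $nb\le J$. It has $O(a^{-1}\log^3T)$ elements.

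The routine $\Run_\theta(x)$ performs a short stretch of the proximal point method. It first makes $H$ successive calls of $\Prox_\theta$ with the fixed center $z_0=x$. The first call starts at $(x,y_0)$, and each later call starts at the previous output. Call the result $w_1$. With $L=\lfloor T/(Hnb)\rfloor$, the routine then computes
\[
w_{k+1}=\Prox_\theta(z_k;w_k),\qquad k=1,\dots,L-1,
\]
where $z_k$ is the primal part of $w_k$. It returns the \emph{endpoint} $w_L$ and a \emph{candidate} drawn uniformly from $w_1,\dots,w_L$.

\paragraph{Measurements.}
We need three estimators. Each uses fresh samples.
\begin{itemize}
\item $\Diff(w,w')$ estimates $f(w')-f(w)$. With $h=w'-w$, it is the median of $R$ independent copies of
\[
\frac1J\sum_{j=1}^J\langle\nabla F(w+s_jh;\xi_j),h\rangle,\qquad s_j\text{ independent and uniform on }\Big[\frac{j-1}J,\frac jJ\Big].
\]
\item $\Gap(x,y)$ estimates $\gap(x,y)$. For each $\theta\in\Theta$ it does the following $R$ times independently. Starting from $(x,y)$, make $H$ successive calls of $\Prox_\theta$ with center $x$ on the frozen objective $(u,v)\mapsto f(x,v)$. This gives a point $(x,y')$. Then compute $\Diff((x,y),(x,y'))$. The routine returns the largest of all these numbers and $0$.
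\item $\Res_p(x,y)$ estimates the primal residual. It is the median of $R$ independent copies of $p\,\psi_p(x,\bar g)$, where $\bar g$ is an average of $J$ samples of $\nabla_xF(x,y;\xi)$ and
\[
\psi_p(x,g)=\max_{u\in\X}\Big\{\langle g,x-u\rangle-\frac p2\|u-x\|^2\Big\}.
\]
One projection computes $\psi_p$. Without constraints, $p\,\psi_p(x,g)=\|g\|^2/2$.
\end{itemize}

\paragraph{The self-tuning method.}
Algorithm~\ref{alg:main} rewards a configuration by the measured decrease of $\Phi$ and always runs the one with the best average reward. If $T$ is so small that $H<2$, $\Theta=\emptyset$ or $|\Theta|R>H/2$, it returns $(x_0,y_0)$ at once.

\begin{algorithm}[ht]
\caption{Self-tuning nested method}\label{alg:main}
\begin{algorithmic}[1]
\STATE Input: $(x_0,y_0)$, $\epsilon>0$, $T$
\FOR{each pair $(\rho,G)$ such that $\rho/\epsilon$ and $G/\epsilon^2$ are integer powers of $H$ in $[T^{-4/a},T^{4/a}]$}
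\STATE $x\leftarrow x_0$, and reset all run counts and rewards
\FOR{$H$ rounds}
\STATE pick a $\theta=(p,n,b)\in\Theta$ that has been run fewer than $R$ times; if there is none, pick one with the largest average reward
\STATE call $\Run_\theta(x)$ to get an endpoint $(x',y')$ and a candidate $w^c=(x^c,y^c)$
\STATE $G_1=\Gap(x,y')$, \ $G_2=\Gap(x',y')$, \ $\hat P=G_1-G_2+\Diff((x',y'),(x,y'))$
\STATE \textbf{if} $\|x'-x\|\le\rho$, $\max\{G_1,G_2\}\le G$ and $\hat P>0$, set $x\leftarrow x'$ and give $\theta$ the reward $\hat P$; \textbf{else} give it the reward $0$
\STATE \textbf{if} $\Res_p(w^c)\le\epsilon^2$ and $\|x^c-x_0\|\le2H\rho$, record $w^c$ with the score $\Gap(w^c)+\epsilon^2/p$
\ENDFOR
\ENDFOR
\RETURN a recorded point of least score, or $(x_0,y_0)$ if nothing was recorded
\end{algorithmic}
\end{algorithm}

The size of the grid does not multiply the cost, because all configurations draw on the same supply of progress: $\Phi$ can decrease by at most $\Delta$ in total. A configuration keeps the budget only by using up that supply. So within $H$ rounds there is a moment when every average reward is $O(\Delta/H)$. This includes the well-tuned configuration, which makes so little progress only when its iterates are nearly stationary.

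The caps $\rho$ and $G$ reject moves that are too long to be measured reliably. They only have to be right to within a factor $H$, so a constant number of pairs suffices. The score lets us compare candidates without knowing $l$.

\section{Convergence analysis}\label{sec:analysis}

\begin{assume}[Smoothness]\label{as:smooth}
The gradient of $f$ is $l$-Lipschitz on $\X\times\Y$, and $\Phi(x_0)-\inf_\X\Phi\le\Delta$.
\end{assume}

\begin{assume}[Concavity]\label{as:concave}
For every $x\in\X$, the function $f(x,\cdot)$ is concave and attains its maximum on $\Y$. Moreover, with $\delta=\epsilon^2/l$ and some $\kappa=\kappa_\epsilon\ge1$,
\begin{equation}\label{eq:growth}
l\|y-y'\|^2\le\kappa\big(\gap(x,y)+\gap(x,y')+\delta\big)\qquad\text{for all }x\in\X,\ y,y'\in\Y .
\end{equation}
\end{assume}

\begin{assume}[Stochastic gradients]\label{as:noise}
An oracle call at $w$ draws an independent $\xi$ and returns $\nabla F(w;\xi)$, with mean $\nabla f(w)$ and $\E\|\nabla F(w;\xi)-\nabla f(w)\|^2\le\sigma^2$. The case $\sigma=0$ is allowed.
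\end{assume}

Condition \eqref{eq:growth} is no restriction in the usual NC-C setting: if $\Y$ has diameter $D$, it holds with $\kappa_\epsilon=\max\{1,l^2D^2/\epsilon^2\}$. It also allows unbounded $\Y$ when the dual problem has curvature.

Let $\Phi_{1/2l}(x)=\min_{u\in\X}\{\Phi(u)+l\|u-x\|^2\}$ be the Moreau envelope, with minimizer $\hat u$. Its gradient is $2l(x-\hat u)$ \citep{dd}, and $x$ is called $\epsilon$-stationary if this gradient has norm at most $\epsilon$. We bound the stronger quantity $W_l$. Indeed, strong convexity gives $\frac l2\|x-\hat u\|^2\le\Phi(x)-\Phi_{1/2l}(x)\le W_l(x,y)$, so
\begin{equation}\label{eq:moreau}
\|\nabla\Phi_{1/2l}(x)\|^2\le8l\,W_l(x,y),\qquad\text{and also}\qquad\gap(x,y)\le W_l(x,y).
\end{equation}

\subsection{Convergence in deterministic and stochastic settings}

We start with the guarantee for a well-tuned configuration.

\begin{lemma}\label{lem:solver}
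There is an absolute constant $C_1\ge1$ with the following property. Let $f$ be $l$-smooth and concave in $y$ with attained maxima, let Assumption~\ref{as:noise} hold, and let \eqref{eq:growth} hold for some $\kappa\ge1$ and $\delta>0$. Suppose that
\[
l\le p\le2l,\qquad n\ge C_1\sqrt\kappa,\qquad b\ge C_1n\sigma^2/(l\delta).
\]
Then for every center $z$ and start $w$, the output $w^+=\Prox_\theta(z;w)$ satisfies
\[
E_z(w^+)\le\tfrac1{12}\big(E_z(w)+\delta\big)+\chi
\]
for a random variable $\chi\ge0$ with $\E\chi\le\delta$.
\end{lemma}

With $\delta=\epsilon^2/l$, one such call costs a constant multiple of
\[
N_\epsilon=\sqrt{\kappa_\epsilon}+\kappa_\epsilon\sigma^2/\epsilon^2,
\]
and the tuned proximal point method makes order $l\Delta/\epsilon^2$ calls. Our main result is that Algorithm~\ref{alg:main} matches the product. Define
\[
\Gamma=\gap(x_0,y_0)+\|\nabla_xf(x_0,y_0)\|^2/l,\qquad\Lambda=\max\{l,\ 1/l,\ l\Gamma/\epsilon^2\}.
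\]

\begin{theorem}\label{thm:main}
There is an absolute constant $C$, and for each $a\in(0,1]$ a constant $C_a$, such that the following holds. Algorithm~\ref{alg:main} makes at most $C_aT$ oracle calls. Under Assumptions~\ref{as:smooth}--\ref{as:noise}, if
\begin{equation}\label{eq:budget}
T\ \ge\ C_a\Big(\frac{l\Delta}{\epsilon^2}\,N_\epsilon+N_\epsilon^{1+a}+\Lambda^a\Big),
\end{equation}
then its output $(\hat x,\hat y)$ satisfies $l\,W_l(\hat x,\hat y)\le C\epsilon^2$ with probability at least $1-\exp(-T^{a/100})$. Moreover, $\E\|\nabla\Phi_{1/2l}(\hat x)\|^2\le C\epsilon^2$.
\end{theorem}

\begin{remark}
The user does not need to choose $T$. Run the algorithm with $T=1,2,4,\dots$ and keep the output of the last completed run. The guarantee then holds at every moment after a constant multiple of \eqref{eq:budget} calls. The constant $C$ disappears on replacing $\epsilon$ by a constant multiple, since $\kappa_\epsilon/c^2$ is admissible for the accuracy $c\epsilon$ when $c\le1$.
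\end{remark}

\begin{remark}
The bound is not merely asymptotic. Its first term dominates, up to a constant, as soon as the number $l\Delta/\epsilon^2$ of outer steps exceeds $N_\epsilon^a$ and $\Lambda^a$. The exponent $a$ can be taken arbitrarily small.
\end{remark}

In the corollaries, the \emph{leading term} is the first term of \eqref{eq:budget}, up to a factor depending only on $a$.

\begin{corollary}[Concave]\label{cor:ncc}
Let Assumptions~\ref{as:smooth} and \ref{as:noise} hold, let $f$ be concave in $y$, and let $\Y$ have diameter at most $D$, with $\epsilon\le lD$. Then Theorem~\ref{thm:main} holds with leading term
\[
\frac{l^2D\Delta}{\epsilon^3}+\frac{l^3D^2\Delta\sigma^2}{\epsilon^6}.
\]
For $a=1/10$ and a fixed problem, the remaining terms are $O(\epsilon^{-1.1})$ if $\sigma=0$ and $O(\epsilon^{-4.4})$ otherwise.
\end{corollary}

\begin{remark}
This is optimal in all five parameters. \citet{wgy} prove that, for small $\epsilon$, zero-respecting algorithms on this class need $\Omega(l^2D\Delta\epsilon^{-3})$ exact gradients and $\Omega(l^3D^2\Delta\sigma^2\epsilon^{-6})$ stochastic gradients to reach $\E\|\nabla\Phi_{1/2l}\|\le\epsilon$. This holds even if they know every constant. Our queries are formed by linear combinations and projections, so our method is zero-respecting on their instances. None of our proofs relies on these lower bounds.
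\end{remark}

\subsection{Unknown dual growth and game stationarity}

\begin{corollary}[Growth of order $q$]\label{cor:growth}
Let Assumptions~\ref{as:smooth} and \ref{as:noise} hold. Suppose that $f(x,\cdot)$ is concave with maximizer $y^*(x)$, and that $\gap(x,y)\ge\mu\|y-y^*(x)\|^q$ for all $x,y$, where $\mu>0$ and $q\ge2$. Then Assumption~\ref{as:concave} holds with $\kappa_\epsilon=\max\{1,\,4l^{2-2/q}\mu^{-2/q}\epsilon^{4/q-2}\}$. When $\kappa_\epsilon>1$, the leading term is
\[
\frac{l^{2-1/q}\Delta}{\mu^{1/q}\,\epsilon^{3-2/q}}+\frac{l^{3-2/q}\Delta\sigma^2}{\mu^{2/q}\,\epsilon^{6-4/q}} .
\]
\end{corollary}

The algorithm is the same as before and knows neither $q$ nor $\mu$. At $q=2$, the exponents are the $2$ and $4$ of NeAda, and the dependence on $l/\mu$ is that of the best tuned methods. For $2<q<\infty$ we do not prove a matching lower bound.

For game stationarity we use the gradient mappings
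\[
\mathcal G_x=2l\big(x-\Pi_\X(x-\tfrac1{2l}\nabla_xf(x,y))\big),\qquad
\mathcal G_y=2l\big(\Pi_\Y(y+\tfrac1{2l}\nabla_yf(x,y))-y\big).
\]

\begin{corollary}[Game stationarity]\label{cor:game}
In the setting of Corollary~\ref{cor:ncc}, suppose also that $\epsilon D\le\Delta$. Apply Algorithm~\ref{alg:main} to $f-\frac\epsilon{2D}\|y-y_0\|^2$. Then Theorem~\ref{thm:main} holds for this function with leading term
\[
\frac{l^{3/2}D^{1/2}\Delta}{\epsilon^{5/2}}+\frac{l^2D\Delta\sigma^2}{\epsilon^5},
\]
and on its success event the output satisfies $\|\mathcal G_x\|+\|\mathcal G_y\|=O(\epsilon)$ for the original $f$.
\end{corollary}

Here the diameter of the known set $\Y$ is used, but no constant of $f$ or of the oracle.

\section{Conclusion}

In smooth nonconvex-concave minimax optimization, knowing the problem parameters improves the optimal oracle complexity by at most a constant factor, up to lower-order terms. One algorithm attains the tuned rate with exact or noisy gradients, and it exploits whatever dual growth is present.

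The result concerns oracle complexity. The constant $C_a$ is very large, we have not tried to reduce it, and we report no experiments. The algorithm takes $\epsilon$ as an input and does not certify when \eqref{eq:budget} has been reached. It would be interesting to attain the same bound with a single-loop method, or with one run that serves all accuracies.

\begin{thebibliography}{99}\small
\bibitem[Attia and Koren(2024)]{ak} A.~Attia and T.~Koren. How free is parameter-free stochastic optimization? arXiv:2402.03126, 2024.
\bibitem[Carmon et~al.(2022)]{recapp} Y.~Carmon, A.~Jambulapati, Y.~Jin and A.~Sidford. RECAPP: Crafting a more efficient catalyst for convex optimization. ICML, 2022.
\bibitem[Davis and Drusvyatskiy(2019)]{dd} D.~Davis and D.~Drusvyatskiy. Stochastic model-based minimization of weakly convex functions. SIAM J. Optim., 2019.
\bibitem[Gong et~al.(2025)]{ghl} X.~Gong, J.~Hao and M.~Liu. Adaptive algorithms with sharp convergence rates for stochastic hierarchical optimization. arXiv:2509.15399, 2025.
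\bibitem[Haber(1966)]{haber} S.~Haber. A modified Monte-Carlo quadrature. Math. Comp., 1966.
\bibitem[Jamieson and Talwalkar(2016)]{jt} K.~Jamieson and A.~Talwalkar. Non-stochastic best arm identification and hyperparameter optimization. AISTATS, 2016.
\bibitem[Karimi et~al.(2016)]{kns} H.~Karimi, J.~Nutini and M.~Schmidt. Linear convergence of gradient and proximal-gradient methods under the Polyak-\L ojasiewicz condition. ECML PKDD, 2016.
\bibitem[Ke et~al.(2026)]{kmz} S.~Ke, S.~Mei and J.~Zhang. Efficient parameter-free first-order methods for nonsmooth composite minimax optimization. arXiv:2609.25752, 2026.
\bibitem[Khaled and Jin(2024)]{kj} A.~Khaled and C.~Jin. Tuning-free stochastic optimization. arXiv:2402.07793, 2024.
\bibitem[Kovalev and Gasnikov(2022)]{kg} D.~Kovalev and A.~Gasnikov. The first optimal algorithm for smooth and strongly-convex-strongly-concave minimax optimization. NeurIPS, 2022.
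\bibitem[Lan(2012)]{lan} G.~Lan. An optimal method for stochastic composite optimization. Math. Program., 2012.
\bibitem[Li et~al.(2018)]{hyperband} L.~Li, K.~Jamieson, G.~DeSalvo, A.~Rostamizadeh and A.~Talwalkar. Hyperband: A novel bandit-based approach to hyperparameter optimization. JMLR, 2018.
\bibitem[Li et~al.(2022)]{tiada} X.~Li, J.~Yang and N.~He. TiAda: A time-scale adaptive algorithm for nonconvex minimax optimization. arXiv:2210.17478, 2022.
\bibitem[Lin et~al.(2020)]{ljj} T.~Lin, C.~Jin and M.~I.~Jordan. Near-optimal algorithms for minimax optimization. COLT, 2020.
\bibitem[Minoux(1978)]{minoux} M.~Minoux. Accelerated greedy algorithms for maximizing submodular set functions. Optimization Techniques, 1978.
\bibitem[Nemirovski and Yudin(1983)]{ny} A.~Nemirovski and D.~Yudin. \emph{Problem Complexity and Method Efficiency in Optimization}. Wiley, 1983.
\bibitem[Pan et~al.(2026)]{pzl} S.~Pan, T.~Zheng and J.~Li. Optimal deterministic first-order oracle complexity for nonconvex-concave minimax optimization. arXiv:2609.14235, 2026.
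\bibitem[Rafique et~al.(2022)]{rafique} H.~Rafique, M.~Liu, Q.~Lin and T.~Yang. Weakly-convex-concave min-max optimization: provable algorithms and applications in machine learning. Optim. Methods Softw., 2022.
\bibitem[Thekumparampil et~al.(2019)]{thek} K.~Thekumparampil, P.~Jain, P.~Netrapalli and S.~Oh. Efficient algorithms for smooth minimax optimization. NeurIPS, 2019.
\bibitem[Wu et~al.(2026a)]{wgy} Q.~Wu, Z.~Gu and J.~Yang. Lower bounds for nonconvex-concave minimax optimization. arXiv:2609.14233, 2026.
\bibitem[Wu et~al.(2026b)]{fresh} W.~Wu, H.~Zhang, C.~Zhang, Y.~Li, C.~Zheng, C.~Fang, H.~Li and Z.~Lin. Sharp fresh-gradient complexity of nonconvex-strongly-concave minimax optimization. arXiv:2610.00229, 2026.
\bibitem[Xu et~al.(2024)]{sgdab} Q.~Xu, X.~Zhang, N.~S.~Aybat and M.~G\"urb\"uzbalaban. A stochastic GDA method with backtracking for solving nonconvex (strongly) concave minimax problems. arXiv preprint, 2024.
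\bibitem[Yang et~al.(2022)]{neada} Junchi Yang, X.~Li and N.~He. Nest your adaptive algorithm for parameter-agnostic nonconvex minimax optimization. arXiv:2206.00743, 2022.
\bibitem[Yang et~al.(2024)]{pfagp} Junnan Yang, H.~Zhang and Z.~Xu. Completely parameter-free single-loop algorithms for nonconvex-concave minimax problems. arXiv:2407.21372, 2024.
\bibitem[Zhang et~al.(2022)]{sapd} X.~Zhang, N.~S.~Aybat and M.~G\"urb\"uzbalaban. SAPD+: An accelerated stochastic method for nonconvex-concave minimax problems. NeurIPS, 2022.
\bibitem[Zhang et~al.(2026a)]{spde} H.~Zhang, M.~Zhang, Z.~Xu and Y.-H.~Dai. Single-loop stochastic projected damped extragradient methods for nonconvex-(strongly) concave minimax optimization. arXiv:2609.21747, 2026.
\bibitem[Zhang et~al.(2026b)]{zwy} S.~Zhang, Q.~Wu and J.~Yang. Tight lower bounds for stochastic nonconvex-strongly-concave minimax optimization. arXiv:2609.35206, 2026.
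\bibitem[Zhao et~al.(2026)]{zhao} Y.~Zhao, Y.-H.~Yan, A.~Attia, T.~Koren, L.~Zhang and P.~Zhao. Towards fully parameter-free stochastic optimization: Grid search with self-bounding analysis. arXiv:2604.16888, 2026.
\bibitem[Zhou(2026)]{zhou} Q.~Zhou. Tight stochastic condition-number dependence in nonconvex-strongly-concave minimax optimization. arXiv:2609.30877, 2026.
\end{thebibliography}

\appendix

\section{Helper lemmas}

Throughout, $\lesssim$ and $\asymp$ hide absolute constants only. For $p\ge l$, the function $f_z(\cdot,y)$ is $p$-strongly convex.

\begin{lemma}\label{lem:gaps}
Let $p\ge l$, $z\in\X$ and $w^+=(z^+,y^+)\in\X\times\Y$. Put $E=E_z(w^+)$ and $P=\Phi(z)-\Phi(z^+)$. Then:
\begin{enumerate}
\item[(a)] $p\|z^+-z\|^2\le E+P$ and $W_p(w^+)\le6E+4P$;
\item[(b)] $\gap(z,y^+)\le P+W_p(w^+)+p\|z^+-z\|^2$;
\item[(c)] $W_p(z,y_0)\le\Phi(z)-\Phi(x_0)+\Gamma+3l\|z-x_0\|^2$.
\end{enumerate}
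\end{lemma}

\begin{proof}
(a) The first claim follows from $d_z(y^+)\le f(z,y^+)\le\Phi(z)$. For the second, let $s=z^+-z$ and let $\bar x$ minimize $f_z(\cdot,y^+)$. For $u\in\X$ we have $f_z(u,y^+)\ge d_z(y^+)+\frac p2\|u-\bar x\|^2$. Taking $u=z^+$ gives $\frac p2\|z^+-\bar x\|^2\le E$. For general $u$,
\begin{align*}
\Phi(z^+)-f(u,y^+)-p\|u-z^+\|^2
&\le E+2p\langle u-z^+,s\rangle-\tfrac p2\|u-\bar x\|^2\\
&\le E+2p\|s\|^2+2p\langle\bar x-z^+,s\rangle\ \le\ 2E+4p\|s\|^2 .
\end{align*}
Maximize over $u$ and use the first claim.

(b) By definition of $W_p$, we have $f(z,y^+)+p\|z-z^+\|^2\ge\Phi(z^+)-W_p(w^+)$.

(c) Smoothness and Young's inequality give
\[
f(u,y_0)\ge f(x_0,y_0)-\|\nabla_xf(x_0,y_0)\|^2/l-\tfrac{3l}4\|u-x_0\|^2 .
\]
Now use $\frac34\|u-x_0\|^2\le\|u-z\|^2+3\|z-x_0\|^2$ and $p\ge l$.
\end{proof}

The monotonicity of $p\,\psi_p$ in the next lemma is due to \citet{kns}.

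\begin{lemma}\label{lem:psi}
As functions of $p$, $\psi_p(x,g)$ is nonincreasing and $p\,\psi_p(x,g)$ is nondecreasing. Moreover,
\[
p\,\psi_p(x,g+e)\le2p\,\psi_p(x,g)+\|e\|^2 .
\]
If $p\ge l$ and $g=\nabla_xf(x,y)$, then
\[
\gap(x,y)+\tfrac13\psi_p(x,g)\le W_p(x,y)\le\gap(x,y)+\psi_p(x,g).
\]
\end{lemma}

\begin{proof}
The first claim is clear. The quantity $p\,\psi_p$ is the maximum of $\langle g,v\rangle-\frac12\|v\|^2$ over $v\in p(x-\X)$. These sets are convex and contain $0$, so they grow with $p$. Young's inequality then gives
\[
\psi_p(x,g+e)\le\psi_{p/2}(x,g)+\|e\|^2/p\le2\psi_p(x,g)+\|e\|^2/p .
\]
Finally, $W_p-\gap=\max_u\{f(x,y)-f(u,y)-p\|u-x\|^2\}$. By smoothness this lies between $\psi_{3p}\ge\frac13\psi_p$ and $\psi_p$.
\end{proof}

We also use the following consequence of Hoeffding's inequality. If $R$ independent variables each lie in a given interval with probability at least $3/4$, then their median lies in it except with probability $e^{-R/8}$.

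\section{Proofs for Section~\ref{sec:analysis}}

\subsection{Proof of Lemma~\ref{lem:solver}}

Write $d=d_z$, $E_0=E_z(x^0,y^0)$, $w^+=(x^+,y^n)$ and $E_+=E_z(w^+)$. Let $A_t=t(t+1)/2$, so that $\tau_t=t/A_t$. Let $x^*(y)$ minimize $f_z(\cdot,y)$. It is the fixed point of $x\mapsto\Pi_\X(z-\frac1{2p}\nabla_xf(x,y))$. This map is $\frac12$-Lipschitz in each of $x$ and $y$, so $x^*$ is $1$-Lipschitz. Define $\alpha_t,\beta_t,\omega_t\ge0$ by
\[
\tfrac p2\alpha_t^2=f_z(x^t,u^t)-d(u^t),\qquad
\beta_t=\|x^t-x^*(y^{t-1})\|,\qquad
\omega_t=\|y^t-u^t\|=\tau_t\|v^t-v^{t-1}\| .
\]
Strong convexity gives $\|x^t-x^*(u^t)\|\le\alpha_t$. All iterates have finite second moments, because each update is Lipschitz in the earlier iterates and in the gradient error.

The idea is that the primal errors $\alpha_t$ are controlled by $\beta_t$, while strong convexity in $x$ supplies a gain of order $\beta_t^2$ in the dual analysis.

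\paragraph{Part I: primal errors.}
Consider one primal step from $x$ to $x'$, using the gradient estimate $\hat g=\nabla_xf(x,u^t)+e$. Write $x^*=x^*(u^t)$. By contraction, $\|x'-x^*\|\le\frac12\|x-x^*\|+\|e\|/(2p)$. Also, $x'$ minimizes the $2p$-strongly convex function $\langle\hat g,\cdot\rangle+p\|\cdot-z\|^2$ over $\X$. Combining this with smoothness of $f$ at $x^*$,
\[
f_z(x',u^t)-d(u^t)\le\langle\nabla_xf(x^*,u^t)-\hat g,\,x'-x^*\rangle-\tfrac p2\|x'-x^*\|^2\le\tfrac p2\big(\|x-x^*\|+\|e\|/p\big)^2 .
\]
Apply the first bound to the first four primal steps and the second bound to the fifth. If $e_1,\dots,e_5$ are their errors, then
\[
\alpha_t\le\tfrac1{16}\|x^{t-1}-x^*(u^t)\|+\nu_t,\qquad\nu_t=\sum_{j=1}^52^{j-5}\|e_j\|/p,\qquad\E\nu_t^2\le\frac{4\sigma^2}{p^2b}.
\]
For $t=1$ we have $u^1=y^0$ and $\frac p2\|x^0-x^*(y^0)\|^2\le E_0$, so $\alpha_1^2\le E_0/(64p)+2\nu_1^2$. For $t\ge2$, the triangle inequality through $x^*(u^{t-1})$, $x^*(y^{t-1})$ and $x^t$ gives
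\[
\|x^{t-1}-x^*(u^t)\|\le\alpha_{t-1}+\omega_{t-1}+\beta_t+\alpha_t .
\]
Hence $\alpha_t\le\frac1{15}(\alpha_{t-1}+\omega_{t-1}+\beta_t)+\frac{16}{15}\nu_t$, and so
\[
\alpha_t^2\le\tfrac1{50}(\alpha_{t-1}^2+\omega_{t-1}^2+\beta_t^2)+5\nu_t^2 .
\]
Multiply by $A_t$, use $A_t\le3A_{t-1}$ for $t\ge2$, sum and rearrange. For every $t\le n$,
\begin{equation}\label{eq:primal}
\sum_{s\le t}A_s\alpha_s^2\le\frac{E_0}p+\frac12\sum_{s\le t}\big(A_s\omega_s^2+A_{s-1}\beta_s^2\big)+6\sum_{s\le t}A_s\nu_s^2 .
\end{equation}

\paragraph{Part II: dual steps.}
Let $g_t=\nabla_yf(x^t,u^t)$, and let $\zeta_t$ be the error of its estimate. Put $\ell_t(y)=f_z(x^t,u^t)+\langle g_t,y-u^t\rangle$. Concavity gives $\ell_t\ge f_z(x^t,\cdot)$, and in particular
\begin{equation}\label{eq:gain}
\ell_t(y^{t-1})\ge d(y^{t-1})+\tfrac p2\beta_t^2 .
\end{equation}
The point $\tilde x=x^*(y^t)$ satisfies $\|\tilde x-x^t\|\le\alpha_t+\omega_t$. By smoothness,
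\begin{equation}\label{eq:lower}
d(y^t)=f_z(\tilde x,y^t)\ge d(u^t)+\langle g_t,y^t-u^t\rangle-p(\alpha_t+\omega_t)\omega_t-\tfrac p2\omega_t^2\ge\ell_t(y^t)-p\alpha_t^2-2p\omega_t^2 .
\end{equation}
The projection that defines $v^t$ gives, for every $y\in\Y$,
\begin{equation}\label{eq:proj}
t\big(\ell_t(y)-\ell_t(v^t)\big)\le6p\big(\|y-v^{t-1}\|^2-\|y-v^t\|^2-\|v^t-v^{t-1}\|^2\big)+t\langle\zeta_t,v^t-y\rangle .
\end{equation}
Since $A_t\ell_t(y^t)=A_{t-1}\ell_t(y^{t-1})+t\,\ell_t(v^t)$, inequalities \eqref{eq:gain}--\eqref{eq:proj} yield
\begin{multline*}
t f_z(x^t,y)+A_{t-1}d(y^{t-1})-A_td(y^t)\le pA_t(\alpha_t^2+2\omega_t^2)-\tfrac p2A_{t-1}\beta_t^2\\
+6p\big(\|y-v^{t-1}\|^2-\|y-v^t\|^2-\|v^t-v^{t-1}\|^2\big)+t\langle\zeta_t,v^t-y\rangle .
\end{multline*}
Sum these inequalities and insert \eqref{eq:primal}. The terms in $\beta_s$ cancel. The terms $-6p\|v^s-v^{s-1}\|^2$ are used to absorb
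\[
\tfrac52pA_s\omega_s^2\le5p\|v^s-v^{s-1}\|^2\quad\text{and}\quad
s\langle\zeta_s,v^s-v^{s-1}\rangle\le p\|v^s-v^{s-1}\|^2+\frac{s^2\|\zeta_s\|^2}{4p}.
\]
We obtain, for all $t\le n$ and all $y\in\Y$ simultaneously,
\begin{equation}\label{eq:key}
\sum_{s\le t}s f_z(x^s,y)-A_td(y^t)+6p\|y-v^t\|^2\le6p\|y-y^0\|^2+E_0+Z+\sum_{s\le t}s\langle\zeta_s,v^{s-1}-y\rangle .
\end{equation}
Here $Z=\sum_{s\le n}\big(6pA_s\nu_s^2+s^2\|\zeta_s\|^2/(4p)\big)$ satisfies $\E Z\lesssim V:=n^3\sigma^2/(pb)$.

\paragraph{Part III: using the growth condition.}
Every $y$ with $d(y)\ge d(y^0)$ has $\gap(x^0,y)\le E_0$. By \eqref{eq:growth}, the set of such $y$ is bounded. Since $d$ is upper semicontinuous, it has a maximizer $y^*$, and
\[
l\|y^*-y^0\|^2\le\kappa(2E_0+\delta).
\]
Take $y=y^*$ in \eqref{eq:key} and use $f_z(x^s,y^*)\ge d(y^*)\ge d(y^t)$. The last sum has mean zero, so
\[
p\,\E\|v^t-y^*\|^2\lesssim Q:=\kappa(E_0+\delta)+V\qquad(0\le t\le n).
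\]
Therefore the martingale $M=\sum_{s\le n}s\langle\zeta_s,v^{s-1}-y^*\rangle$ satisfies $\E M^2\lesssim QV$. Note also that $M\le Q+M^2/Q$.

Next let $y^+$ maximize $f(x^+,\cdot)$. Since $d(y^n)\le\max_yf_z(x^0,y)$, we have
\[
\gap(x^+,y^0)\le E_++d(y^n)-d(y^0)\le E_++E_0 .
\]
So \eqref{eq:growth} gives $l\|y^+-y^0\|^2\le\kappa(E_++E_0+\delta)$. Take $t=n$ and $y=y^+$ in \eqref{eq:key}. By convexity in $x$, the left side is at least $A_nE_+$. With $\Xi=\sum_{s\le n}s\zeta_s$, the last sum equals
\[
M+\langle\Xi,y^*-y^+\rangle\le Q+M^2/Q+p\|y^*-y^+\|^2+\|\Xi\|^2/p .
\]
Thus, for an absolute constant $C'$,
\[
A_nE_+\le C'\kappa(E_++E_0+\delta)+Z',\qquad Z'=Z+V+M^2/Q+\|\Xi\|^2/p,\qquad\E Z'\lesssim V .
\]
If $C_1$ is large, then $A_n\ge13C'\kappa$. The claim follows with $\chi=13Z'/(12A_n)$, because $\E\chi\lesssim n\sigma^2/(pb)\le\delta/C_1$. \qed

\medskip
Iterating the lemma shows that $H$ successive calls with a fixed center $z$, started at $w$, give a point $w'$ with
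\begin{equation}\label{eq:iterate}
\E E_z(w')\le12^{-H}E_z(w)+2\delta .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:main}}

\paragraph{Cost.}
Outside the trivial case we have $|\Theta|R\le H/2$ and $nb\le J\le T/H^3$. A call of $\Run$ costs $6(H+L-1)nb\le12T/H$. A call of $\Gap$ costs at most $\frac H2(6HJ+RJ)\le4T/H$. Calls of $\Diff$ and $\Res$ cost $RJ\le T/H$. So each pair $(\rho,G)$ costs $O(T)$. There are $O(a^{-4})$ pairs, because $\log H\ge\frac a{80}\log T$.

\paragraph{Setup.}
Let $c_0\in(0,1)$ be a small absolute constant, fixed in Part IV. The constants hidden in $\lesssim$ and $\asymp$ do not depend on it. Set
\[
\delta=\frac{c_0\epsilon^2}l,\qquad\kappa=\frac{\kappa_\epsilon}{c_0},\qquad N=\sqrt\kappa+\frac{\kappa\sigma^2}{l\delta},\qquad K=\frac TN,\qquad\eta=\frac NJ,\qquad r=\sqrt{\delta/l}.
\]
Then \eqref{eq:growth} holds for this $\kappa$ and $\delta$. If $C_a$ is large, \eqref{eq:budget} implies $K\delta\ge\Delta$, $T\ge N^{1+a}$ and $\Lambda\le T^{1/a}$. It also makes $T$ larger than any prescribed function of $a$. We use this freely: $H$ exceeds any absolute constant, $|\Theta|R\le H/2$, and $12^H$ exceeds any fixed power of $T^{1/a}$.

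Since $\Delta$ is only an upper bound, we may enlarge it and assume $\Delta=K\delta$. We record that
\begin{equation}\label{eq:scales}
H^{20}\le T^{a/2}\le K\le T,\qquad\frac1T\le\eta\le\frac{2H^3}K,\qquad\frac{\sqrt\kappa}J\le\eta,\qquad\frac{\kappa\sigma^2}J\le\eta\,l\delta .
\end{equation}

Let $\theta^*=(p,n,b)$ have $p\in[l,2l)$, with $n$ and then $b$ the least powers of two that are at least $1$ and satisfy Lemma~\ref{lem:solver}. Then $nb\asymp N$, so $nb\le J$ and $\theta^*\in\Theta$. Its runs have length $L\asymp K/H$, and thus $L\delta\asymp\Delta/H$.

Since $T^{-1/a}\le l\le T^{1/a}$, one of the pairs tried by the algorithm satisfies
\begin{equation}\label{eq:pair}
HKr\le\rho\le H^2Kr,\qquad HK\Delta\le G\le H^2K\Delta .
\end{equation}
Parts II and III concern this pair only. Note that $l(Kr)^2=K\Delta$.

\paragraph{Part I: the measurements are accurate.}
The statements in this part hold for arbitrary inputs, conditionally on the past.

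\emph{The estimator $\Diff$.} Let $\phi(s)=f(w+sh)$, and let $o_j\le l\|h\|^2/J$ be the oscillation of $\phi'$ on the $j$-th subinterval. Each copy is unbiased for $f(w')-f(w)$, and its variance is at most $\sigma^2\|h\|^2/J+\sum_jo_j^2/J^2$. By Chebyshev's inequality and the median bound, except with probability $e^{-R/8}$,
\begin{equation}\label{eq:diff}
|\Diff(w,w')-f(w')+f(w)|\le\frac{2\sigma\|h\|}{\sqrt J}+\frac2J\Big(\sum_jo_j^2\Big)^{1/2}\le\frac{2\sigma\|h\|}{\sqrt J}+\frac{2l\|h\|^2}{J^{3/2}} .
\end{equation}

\emph{The estimator $\Gap$.} Consider a segment from $(x,y)$ to $(x,y')$. Put $S=\gap(x,y)$, $S'=\gap(x,y')$ and $\bar S=S+S'+\delta$. By \eqref{eq:growth}, $l\|h\|^2\le\kappa\bar S$. Smoothness gives
\[
S\ge\phi(s)-\phi(0)\ge s\phi'(0)-\tfrac12\kappa\bar Ss^2\qquad(0\le s\le1).
\]
Taking $s=1/\sqrt\kappa$ shows that $\phi'(0)\le2\sqrt\kappa\,\bar S$. In the same way, $-\phi'(1)\le2\sqrt\kappa\,\bar S$. Since $\phi$ is concave, $\sum_jo_j=\phi'(0)-\phi'(1)\le4\sqrt\kappa\,\bar S$. Hence $\sum_jo_j^2\le4\kappa^{3/2}\bar S^2/J$. By \eqref{eq:scales} and the first inequality in \eqref{eq:diff}, the error of $\Diff$ is at most $\err(\bar S)$, where
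\[
\err(s)=2\sqrt{\eta\delta s}+4\eta^{3/2}s .
\]
This function is subadditive, and $\err(s)\le(s+\delta)/4$ because $\eta$ is small. So $\Diff$ estimates $S-S'$ to within $\err(S)+S'+2\delta$. It therefore lies between $S-2S'-\err(S)-2\delta$ and $S+\err(S)+2\delta$. In particular, a badly tuned configuration cannot inflate the estimate.

The frozen objective satisfies the hypotheses of Lemma~\ref{lem:solver}. Its primal iterates stay at $x$, and its duality gap at $(x,v)$ is $\gap(x,v)$. By \eqref{eq:iterate} and Markov's inequality, each trial with $\theta^*$ has $S'\le2\cdot12^{-H}S+4\delta$ with probability at least $1/2$. Also $4\cdot12^{-H}S\le\err(S)$. Hence, except with probability $|\Theta|Re^{-R/8}+2^{-R}\le He^{-R/8}$,
\begin{equation}\label{eq:gap}
|\Gap(x,y)-S|\le2\err(S)+10\delta,\qquad\text{and so}\qquad\tfrac12S-11\delta\le\Gap(x,y)\le2S+11\delta .
\end{equation}

\emph{The estimator $\Res$.} With probability at least $3/4$, we have $\|\bar g-\nabla_xf(x,y)\|^2\le4\sigma^2/J\le l\delta$. Let $p'>0$ be arbitrary and write $\psi=\psi_{p'}(x,\nabla_xf(x,y))$. By Lemma~\ref{lem:psi} and the median bound, except with probability $e^{-R/8}$,
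\begin{equation}\label{eq:res}
\Res_{p'}(x,y)\le2p'\psi+l\delta,\qquad p'\psi\le2\Res_{p'}(x,y)+l\delta .
\end{equation}

Let $\mathcal A$ be the event that \eqref{eq:diff}--\eqref{eq:res} hold for every measurement made by the algorithm. It fails with probability $O(a^{-4}H^2e^{-R/8})$.

\paragraph{Part II: the total reward is at most $2\Delta$.}
Assume $\mathcal A$. Consider a round, with any configuration, in which $\|x'-x\|\le\rho$ and $G_1,G_2\le G$. The true decrease is
\[
P=\Phi(x)-\Phi(x')=\gap(x,y')-\gap(x',y')+f(x,y')-f(x',y').
\]
By \eqref{eq:gap} and \eqref{eq:pair}, both gaps are $\lesssim H^2K\Delta$. So each is estimated with error
\[
\lesssim\delta+\sqrt\eta\,H\Delta+\eta^{3/2}H^2K\Delta .
\]
By \eqref{eq:diff} and \eqref{eq:scales}, the error in $f(x,y')-f(x',y')$ is $\lesssim\sqrt\eta\,H^2\Delta+\eta^{3/2}H^4K\Delta$. Since $\eta\le2H^3/K$ and $K\ge H^{20}$, the total error is $\lesssim\Delta H^{8.5}/\sqrt K\le\Delta H^{-1.5}$. Thus
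\begin{equation}\label{eq:honest}
|\hat P-P|\le\Delta/H .
\end{equation}
Summing over the accepted moves, of which there are at most $H$, shows that the rewards total at most $2\Delta$. It also shows that the current point always satisfies
\begin{equation}\label{eq:state}
\Phi(x)\le\Phi(x_0)+\Delta,\qquad\|x-x_0\|\le H\rho .
\end{equation}

\paragraph{Part III: some run of $\theta^*$ yields a good candidate.}
Consider a run of $\theta^*$ from a point $x$ that satisfies \eqref{eq:state}. Write $W_k=W_p(w_k)$ and $E_k=E_{z_k}(w_{k+1})$. By Lemma~\ref{lem:gaps}(c),
\[
W_p(x,y_0)\le\Delta+\Gamma+3lH^2\rho^2\le(K+\Lambda/c_0+3H^6K^2)\,\delta\le12^H\delta .
\]
So \eqref{eq:iterate} gives $\E E_0\le3\delta$. For $1\le k<L$, Lemma~\ref{lem:solver} gives $E_k\le\frac1{12}(W_k+\delta)+\chi_k$ with $\chi_k\ge0$ and $\E\chi_k\le\delta$. Summing Lemma~\ref{lem:gaps}(a) over $k=0,\dots,L-1$ and rearranging,
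\begin{equation}\label{eq:descent}
\sum_{k=1}^LW_k\le12\Big(E_0+\sum_{k=1}^{L-1}\chi_k\Big)+L\delta+8P,\qquad P=\Phi(x)-\Phi(z_L).
\end{equation}

Call the run \emph{clean} if
\[
E_0+\sum_{k=1}^{L-1}\chi_k\le30L\delta\qquad\text{and}\qquad W_p(w^c)\le\frac{10}L\sum_{k=1}^LW_k .
\]
By Markov's inequality, this has probability at least $4/5$ given the past. By convention, runs that start from a point violating \eqref{eq:state}, and runs that never take place, also count as clean. Let $\mathcal B$ be the event that, for every $m$ with $R\le m\le H$, at least half of the first $m$ runs of $\theta^*$ are clean. By the Azuma--Hoeffding inequality, $\mathcal B$ fails with probability at most $He^{-R/8}$. From now on assume both $\mathcal A$ and $\mathcal B$.

We claim that a clean run respects both caps. By \eqref{eq:state}, $P\le2\Delta$. So \eqref{eq:descent} gives $\sum_kW_k\lesssim\Delta$, and hence $\sum_kE_k\lesssim\Delta$. Lemma~\ref{lem:gaps}(a) then gives $\sum_kp\|z_{k+1}-z_k\|^2\lesssim\Delta$. By Cauchy--Schwarz,
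\[
l\|z_k-x\|^2\lesssim L\Delta\lesssim K\Delta\qquad(1\le k\le L).
\]
Hence $\|z_k-x\|\le\rho$ for all $k$, and in particular $\|x^c-x_0\|\le2H\rho$. The endpoint $(x',y')=w_L$ has $\gap(x',y')\le W_L\lesssim\Delta$, and Lemma~\ref{lem:gaps}(b) gives $\gap(x,y')\lesssim K\Delta$. By \eqref{eq:gap} and \eqref{eq:pair}, $G_1,G_2\le G$. This proves the claim. By \eqref{eq:honest}, the reward of a clean run is therefore at least $P-\Delta/H$.

Now consider the greedy rule. The initial rounds, in which each configuration is run $R$ times, number at most $H/2$. Suppose that in every later round the largest average reward exceeded $5\Delta/H$. Take a configuration that is chosen in $k\ge1$ of the later rounds. Just before its last run, it had been run $R+k-1\ge k$ times, so it had already earned more than $5k\Delta/H$. Summing over the configurations gives a total reward above $5\Delta/2$, which contradicts Part II.

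So in some later round every average is at most $5\Delta/H$. At that time $\theta^*$ has been run $m\ge R$ times, and at least $m/2$ of these runs are clean. Rewards are nonnegative, so one of the clean runs has reward at most $10\Delta/H$. For that run $P\le11\Delta/H$. By \eqref{eq:descent}, its candidate satisfies
\begin{equation}\label{eq:good}
W_p(w^c)\lesssim\frac{L\delta+\Delta/H}L\lesssim\delta .
\end{equation}

\paragraph{Part IV: the output.}
By Lemma~\ref{lem:psi} and \eqref{eq:res}, the candidate in \eqref{eq:good} has
\[
\Res_p(w^c)\le6pW_p(w^c)+l\delta\lesssim l\delta=c_0\epsilon^2 .
\]
Fix $c_0$ so small that this is at most $\epsilon^2$. The candidate is then recorded, and by \eqref{eq:gap} its score is $\lesssim\epsilon^2/l$.

Let $\hat w=(\hat x,\hat y)$ be the output, and let $\hat p$ be the weight of the configuration that produced it. The score of $\hat w$ is no larger. Hence $\hat p\gtrsim l$, and \eqref{eq:gap} gives $\gap(\hat w)\lesssim\epsilon^2/l$. Put $g=\nabla_xf(\hat w)$. Since $\hat w$ was recorded, \eqref{eq:res} gives $\hat p\,\psi_{\hat p}(\hat x,g)\le3\epsilon^2$. The two monotonicity properties in Lemma~\ref{lem:psi} imply $\psi_l(\hat x,g)\le3\epsilon^2/\min\{\hat p,l\}$. Therefore
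\[
W_l(\hat w)\le\gap(\hat w)+\psi_l(\hat x,g)\lesssim\epsilon^2/l .
\]
The probability that $\mathcal A$ or $\mathcal B$ fails is $O(a^{-4}H^2e^{-\sqrt H/8})$, which is at most $\exp(-T^{a/100})$ for large $T$.

It remains to bound the expectation. On every outcome, $\|\hat x-x_0\|\le2HT^{4/a}\epsilon$. The minimizer $\hat u$ in the Moreau envelope at $\hat x$ satisfies $\Phi(\hat u)+l\|\hat u-\hat x\|^2\le\Phi(x_0)+l\|x_0-\hat x\|^2$. So on every outcome,
\[
\|\nabla\Phi_{1/2l}(\hat x)\|^2\le4l\Delta+4l^2\|\hat x-x_0\|^2\le20\,T^{11/a}\epsilon^2 .
\]
For large $T$, the failure event therefore contributes at most $\epsilon^2$. On the success event we apply \eqref{eq:moreau}. \qed

\subsection{Proofs of the corollaries}

Corollary~\ref{cor:ncc} is Theorem~\ref{thm:main} with $\kappa_\epsilon=l^2D^2/\epsilon^2$.

For Corollary~\ref{cor:growth}, let $\delta=\epsilon^2/l$. Since $s^{2/q}\le1+s$ for $s\ge0$,
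\[
\|y-y^*(x)\|^2\le(\delta/\mu)^{2/q}\big(1+\gap(x,y)/\delta\big).
\]
Combine this with $\|y-y'\|^2\le2\|y-y^*(x)\|^2+2\|y'-y^*(x)\|^2$. This gives \eqref{eq:growth} with $\kappa=4l\mu^{-2/q}\delta^{2/q-1}$, which is the stated value.

For Corollary~\ref{cor:game}, let $\tilde f=f-\frac\epsilon{2D}\|y-y_0\|^2$. This function is $2l$-smooth. Its initial primal gap is at most $\Delta+\epsilon D/2\le2\Delta$, and its value of $\Gamma$ is no larger than that of $f$. It has growth of order $2$ with $\mu=\epsilon/(2D)$, so $\kappa_\epsilon=16lD/\epsilon$ is admissible. This gives the leading term.

On the success event, $W_{2l}(\hat x,\hat y)\lesssim\epsilon^2/l$ for $\tilde f$. The standard estimates for one projected gradient step show that the gradient mappings of $\tilde f$ satisfy $\|\mathcal G_x\|^2\le4l\,\psi_{2l}$ and $\|\mathcal G_y\|^2\le4l\gap$. By Lemma~\ref{lem:psi}, both right sides are $\lesssim\epsilon^2$. Finally, $\nabla_x\tilde f=\nabla_xf$ and $\|\nabla_y\tilde f-\nabla_yf\|\le\epsilon$. So the gradient mappings of $f$ differ from those of $\tilde f$ by at most $\epsilon$. \qed

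\end{document}
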